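\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A Short Proof of Malle's Conjecture for $S_n\times A$\\ for $n=3,4,5$ and $A$ of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Wang proved Malle's conjecture for $S_n\times A$ over every number field, for $n=3,4,5$ and $A$ abelian of order prime to $2$, $6$ and $30$ respectively. We give a short proof, which applies in all three degrees to every abelian $A$ of odd order. We fix the abelian field, count the degree $n$ fields, and sum over the abelian field. The summation is justified by one estimate: a small positive power of the product of the primes whose square divides the discriminant has bounded mean over $S_n$ fields. We prove this estimate by counting lattice points in boxes.
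\end{abstract}

\section{Introduction}
By Hermite's theorem, a number field $k$ has finitely many extensions of given degree and bounded discriminant, and Malle's conjecture describes how they are shared among the possible Galois groups. For a transitive permutation group $G$, write $N_k(G,X)$ for the number of $k$-isomorphism classes of extensions $E/k$ such that the Galois group acts on the embeddings of $E$ as $G$, and such that the norm $\Disc(E)$ of the relative discriminant is at most $X$. (Using the discriminant of $E/\Q$ instead only rescales $X$.) The conjecture \cite{Mal02,Mal04} predicts that $N_k(G,X)\sim CX^{1/a(G)}\ln^{b(k,G)-1}X$, with exponents that we recall in section 2.3.

The abelian case is due to M\"aki \cite{Mak85} over $\Q$ and to Wright \cite{Wri89} in general. Cubic $S_3$ fields were counted by Davenport and Heilbronn \cite{DH71} and by Datskovsky and Wright \cite{DW88}. Quartic $S_4$ and quintic $S_5$ fields were counted by Bhargava \cite{Bha05,Bha10} over $\Q$, and by Bhargava, Shankar and X.~Wang \cite{BSW} over any $k$. J.~Wang \cite{Wan21} then treated $S_n\times A\subset S_{n|A|}$ over any $k$, for $n=3,4,5$ and $A$ abelian of order prime to $2$, $6$ and $30$ respectively. Building on that proof, Masri, Thorne, Tsai and Wang \cite{MTTW} removed the conditions on $|A|$ for $k=\Q$, and Mishra and Ray \cite{MR} replaced $A$ by certain nilpotent groups.

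We give a simpler proof of Wang's theorem. It yields the following statement, which contains all three of its cases.

\begin{theorem}\label{main}
Let $k$ be a number field, let $n\in\{3,4,5\}$, and let $A$ be an abelian group of odd order. There is a constant $C>0$ such that
$$N_k(S_n\times A,X)\sim CX^{1/|A|}.$$
\end{theorem}

The constant is a convergent sum $C=\sum_L c_L$ over the $A$-extensions $L/k$, where $c_L$ is given by \eqref{cL}. Kl\"uners \cite{Klu05} showed that Malle's conjecture fails for $C_3\wr C_2\simeq S_3\times C_3$ acting on six points. Taking $A=C_3$ recovers Wang's observation that the same group behaves as predicted on nine points.

\begin{corollary}[\cite{Wan21}]
Over every number field, $C_3\wr C_2\subset S_9$ satisfies Malle's conjecture.
\end{corollary}

An $S_n\times A$ field is a compositum $KL$ of an $S_n$ field $K$ and an $A$ field $L$. The difficulty is that $\Disc(KL)$ is unusually small when $K$ and $L$ share many ramified primes. The proof in \cite{Wan21} handles this with four uniformity estimates. The cubic, quartic and abelian ones come from class field theory. The quintic one needs a sufficiently good exponent, and so requires a geometric sieve in skew boxes over $O_k$, carried into the cusps listed in \cite{Bha10}. These estimates are combined with Wright's theorem through a product lemma and a computation of indices for each inertia type. We replace the three non-abelian estimates by the following one. Let $t(K)$ be the product of the rational primes that lie under a prime $\p$ of $k$ with $\p^2\mid\disc(K/k)$.

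\begin{theorem}\label{moment}
Let $n\in\{3,4,5\}$. There is an $\eta>0$, depending only on $n$ and $[k:\Q]$, such that for all $X>0$
$$\sum_{\Disc(K)\le X}t(K)^{\eta}\ll X,$$
where $K$ runs over the $S_n$ extensions of $k$ of degree $n$.
\end{theorem}

Any $\eta>0$ is enough for Theorem \ref{main}, so we can afford to be wasteful. We enlarge each skew box to a cube, sieve in the cube with rational primes only, and recover the loss by H\"older's inequality. The cusps enter only through one comparison of monomials. No product lemma and no asymptotic count of abelian fields is needed.

Apart from standard algebraic number theory and class field theory, we quote three results, all of which also underlie \cite{Wan21}. They are the parametrization of rings of rank $n$ (Theorem \ref{param}), reduction theory (Theorem \ref{siegel}), and the count of $S_n$ fields with a fixed finite set of local conditions (Theorem \ref{count}). The last is used without any error term or uniformity.

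Several ideas are borrowed. It was observed in \cite{MTTW} that a small power saving on average can replace pointwise uniformity. Counting over a fixed subfield and then summing over the subfield is the plan of \cite{CDO02}, developed in general in \cite{ALOWW}. Section 3 is a form of the sieve of Ekedahl \cite{Eke91}, Poonen \cite{Poo03} and Bhargava \cite{Bha14}. In section 4.2, the reducibility criteria are Bhargava's \cite{Bha05,Bha10}, the unipotent translates are a discrete form of his averaging method, and the comparison of each short side of a box with a longer one follows Bhargava and Shankar \cite{BS13}. For related counts of rings of a given shape over $\Q$, see \cite{Vem}.

Section 2 bounds the discriminant of a compositum from below. Section 3 contains the sieve. Section 4 proves Theorem \ref{moment} and a crude bound for abelian fields, and section 5 deduces Theorem \ref{main}.

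\medskip
\noindent\textbf{Notations}\\
$d=[k:\Q]$, and $m=|A|$, which is odd\\
$p$: a rational prime; $\p$: a prime of $k$, with completion $k_\p$ and valuation ring $O_\p$\\
$K$: an $S_n$ extension of $k$ of degree $n$, up to $k$-isomorphism\\
$L$: a Galois extension of $k$ with group isomorphic to $A$\\
$q(L)$: the product of the rational primes that lie under a prime ramified in $L/k$\\
$\|\xi\|$: the largest absolute value of a conjugate of $\xi\in k$\\
$\ll$, $\asymp$, $O(\cdot)$: the constants may depend on $k$, $n$, $A$ and $\epsilon$

\section{Discriminant of a Compositum}
\subsection{Composita as Pairs}
The abelianization of $S_n$ has order $2$ and $m$ is odd, so $L$ meets the Galois closure of $K$ only in $k$. Hence $KL\simeq K\otimes_kL$ has group $S_n\times A\subset S_{nm}$, and $KL/K$ is Galois of degree $m$. Conversely, an extension $E$ with this group is the fixed field of $S_{n-1}\times1$ in its Galois closure. It is therefore the compositum of the fixed fields $K$ of $S_{n-1}\times A$ and $L$ of $S_n\times1$. The field $E$ determines the pair: $L$ is its maximal abelian subextension, and $K$ is the fixed field of $\Aut(E/k)$, because $S_{n-1}$ is its own normalizer in $S_n$. So $N_k(S_n\times A,X)$ is the number of pairs $(K,L)$ with $\Disc(KL)\le X$.

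The formula for discriminants in a tower gives
\begin{equation}\label{tower}
\Disc(KL)^{1/m}=\Disc(K)\,\rho(K,L),\qquad \rho(K,L)=\Nm_{K/\Q}\big(\disc(KL/K)\big)^{1/m}.
\end{equation}
Only primes above those ramified in $L/k$ can ramify in $KL/K$. Thus, for fixed $L$, the number $\rho(K,L)$ depends only on the algebras $K\otimes k_\p$ at the primes $\p$ that ramify in $L$.

\subsection{A Lower Bound for $S_n\times A$}
\begin{lemma}\label{rho}
For every pair $(K,L)$,
$$\rho(K,L)\ge\left(\frac{q(L)}{\gcd(q(L),t(K))}\right)^{4/3}.$$
\end{lemma}
\begin{proof}
Suppose that $p\mid q(L)$ and $p\nmid t(K)$. Choose $\p\mid p$ ramified in $L$. Its ramification index $e$ is odd, so $e\ge3$. Let $\mathfrak P_i$ be the primes of $K$ above $\p$, with ramification indices $e_i$ and residue degrees $f_i$. The exponent of $\p$ in $\disc(K/k)$ is at least $\sum(e_i-1)f_i$, and it is at most $1$ since $p\nmid t(K)$. Hence $e_i\le2$ for all $i$, and $\sum f_i\ge n-1\ge2$.

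Let $e_i'$ be the ramification index of $\mathfrak P_i$ in $KL/K$. The odd number $e$ divides $e_ie_i'$, so it divides $e_i'$. The exponent of $\mathfrak P_i$ in $\disc(KL/K)$ is therefore at least $m-m/e_i'\ge2m/3$. So the primes $\mathfrak P_i$ contribute a factor of at least $p^{\frac23\sum f_i}\ge p^{4/3}$ to $\rho(K,L)$.
\end{proof}

\subsection{Malle's Prediction}
The index of a permutation is the degree minus the number of its orbits. Malle's $a(G)$ is the least index of a nontrivial element of $G$, and $b(k,G)$ counts the conjugacy classes of that index up to the cyclotomic action. In $S_n\times A$ we have $\ind(g,1)=m\ind(g)$. If $c\in A$ is nontrivial, then all orbits of $(g,c)$ have length at least $3$, so $\ind(g,c)\ge2nm/3>m$. Thus $a(S_n\times A)=m$, and only the class of $((12),1)$ has this index. So $b(k,S_n\times A)=1$, and Theorem \ref{main} is the predicted asymptotic.

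\section{Sieve Lemma}
Let $F\in\Z[x_1,\dots,x_N]$ be homogeneous of degree $N\ge2$, with no repeated factor over $\mathbb C$. For $x\in\Z^N$ with $F(x)\ne0$, let $\tau(x)$ be the product of the primes $p$ such that $p^2\mid F(y)$ for \emph{every} $y\equiv x\pmod p$. In this section the implied constants depend on $F$.

\begin{lemma}\label{sieve}
For $H\ge1$,
$$\sum_{\substack{x\in\Z^N\cap[-H,H]^N\\ F(x)\ne0}}\tau(x)^{1/N}\ll H^N.$$
\end{lemma}
\begin{proof}
After a change of variables in $\GL_N(\Z)$, we may assume that the coefficient of $x_1^N$ in $F$ is nonzero. Write $x=(x_1,x')$, and let $P(x')$ be the resultant of $F$ and $\partial F/\partial x_1$ with respect to $x_1$. It is a nonzero polynomial because $F$ has no repeated factor. If $p\mid\tau(x)$, then comparing $F(x_1+p,x')$ with $F(x)$ modulo $p^2$ shows that $p$ divides $(\partial F/\partial x_1)(x)$ as well as $F(x)$. So the squarefree number $q=\tau(x)$ satisfies
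$$P(x')\equiv0\pmod q,\qquad F(x_1,x')\equiv0\pmod q.$$
Modulo a prime $p$, the first congruence has $O(p^{N-2})$ solutions $x'$, and the second has $O(1)$ solutions $x_1$ for each $x'$. By the Chinese remainder theorem, the corresponding numbers modulo $q$ are $O(q^{N-2+\epsilon})$ and $O(q^{\epsilon})$.

\textbf{Case 1: $q\le H$.} Each residue class modulo $q$ has $O((H/q)^N)$ points in the cube. These terms contribute $\ll H^N\sum_q q^{1/N-2+2\epsilon}\ll H^N$.

\textbf{Case 2: $q>H$.} The cube has $O(H^{N-1})$ points with $P(x')=0$. For each of the $O(H^{N-1})$ other values of $x'$, there are $O(H^\epsilon)$ divisors $q$ of $P(x')$, and each $q>H$ allows $O(H^\epsilon)$ values of $x_1$. So there are $O(H^{N-1+2\epsilon})$ terms. Each is $O(H^{1/2})$, since $\tau(x)^2\le|F(x)|\ll H^N$. Their total is $O(H^N)$.
\end{proof}

\section{Uniformity Estimates for $S_n$ and $A$ Fields}
\subsection{Representing $S_n$ fields by lattice points}
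We use the following representations $V$ of algebraic groups $\bG$.
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$n$ & $\bG$ & $V$ & $\dim V$\\
\hline
3 & $\GL_1\times\GL_2$ & binary cubic forms & 4\\
4 & $\GL_2\times\GL_3$ & pairs of ternary quadratic forms & 12\\
5 & $\GL_4\times\GL_5$ & quadruples of alternating $5\times5$ matrices & 40\\
\hline
\end{tabular}
\end{center}
The first factor of $\bG$ takes linear combinations of the forms, and the second changes variables. The kernel of the action is a central torus $\bZ\simeq\GL_1$, and $\dim\bG/\bZ=\dim V$. By Hilbert's Theorem 90, $\bG$ and $\bG/\bZ$ have the same orbits over a field. The discriminant $\Delta$ is an integer polynomial on $V$, homogeneous of degree $\dim V$ and irreducible over $\mathbb C$ \cite[Theorem 1.5]{Bha14}. It satisfies $\Delta(gx)=\chi(g)\Delta(x)$, where $\chi(g)$ is the determinant of $g$ on $V$.

\begin{theorem}[{\cite{DF64,WY92,Bha04,Bha08}; see also \cite[\S3]{BSW}}]\label{param}
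There is a multiplication table, with entries integer polynomials on $V$, that attaches to each point $x$ of $V$ over a commutative ring a commutative algebra $\cR(x)$, free of rank $n$ over that ring. The Gram matrix of its trace form has determinant $\Delta(x)$. Moreover:
\begin{enumerate}
\item Over a field of characteristic $0$, the map $x\mapsto\cR(x)$ is a bijection from the orbits with $\Delta\ne0$ to the isomorphism classes of \'etale algebras of degree $n$.
\item The maximal order of any \'etale $k_\p$-algebra of degree $n$ is isomorphic to $\cR(x)$ for some $x\in V(O_\p)$.
\item If $x\in V(k)$ and $\Delta(x)\ne0$, then $\Spec\cR(x)$ is isomorphic to a subscheme of $\mathbb P^{n-2}$ consisting of $n$ geometric points in general position. This subscheme is cut out by the cubic form if $n=3$, by the two quadratic forms if $n=4$, and by the five $4\times4$ Pfaffians of $M=z_1x_1+\dots+z_4x_4$ if $n=5$ and $x=(x_1,\dots,x_4)$. These defining forms are linearly independent.
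\end{enumerate}
\end{theorem}

Let $T$ be the set of pairs of diagonal matrices $s=(\mathrm{diag}(a_l),\mathrm{diag}(b_i))$ in $\bG$ with entries in $2^{\Z}$ such that
$$a_1\le a_2\le\cdots,\qquad 1=b_1\le b_2\le\cdots.$$
Let $\mathbb A$ be the ad\`ele ring of $k$. We view $s$ as the element of $\bG(\mathbb A)$ equal to $s$ at every infinite place and to $1$ at every finite place.

\begin{theorem}[{Borel and Harish-Chandra; see \cite[Theorem 8.1]{Art05}}]\label{siegel}
There is a compact set $\Omega\subset\bG(\mathbb A)$ such that $\bG(\mathbb A)=\bG(k)\,\bZ(\mathbb A)\,T\,\Omega$.
\end{theorem}
This is the covering of $\bG(k)\backslash\bG(\mathbb A)$ by a Siegel set. The compact lower triangular part of a Siegel set stays bounded when it is moved to the right of the diagonal part. Rounding the diagonal entries to a nondecreasing sequence of powers of $2$ only enlarges $\Omega$, and $\bZ$ is used to make $b_1=1$.

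An element $s\in T$ multiplies each coordinate $x_w$ of $V$ by a number $r_w>0$. Let $\lambda$ be the geometric mean of the $r_w$, and put
$$\alpha_l=\frac{a_{l+1}}{a_l},\qquad \beta_i=\frac{b_{i+1}}{b_i},\qquad \sigma=\prod_l\alpha_l\prod_i\beta_i,\qquad \delta=\prod_{l<l'}\frac{a_{l'}}{a_l}\prod_{i<j}\frac{b_j}{b_i}.$$
Thus $\lambda$ measures the size of the box with sides $r_w$, and $\sigma\ge1$ measures its skewness. The ratio of any two sides is at most $\sigma^3$. With $N=d\dim V$, we have
\begin{equation}\label{sides}
\prod_wr_w^d=\lambda^N,\qquad r_w\le\sigma^3\lambda.
\end{equation}

Identify $V(O_k)$ with $\Z^N$ and let $F=\Nm_{k/\Q}\circ\Delta$, a form of degree $N$. Over $\mathbb C$ it is a product of $d$ copies of $\Delta$ in disjoint sets of variables, so it has no repeated factor. Let $\tau$ be the function attached to $F$ in section 3.

\begin{lemma}\label{rep}
For every $K$ there are $s\in T$ and $x\in V(O_k)$ with $\cR(x)\otimes k\simeq K$ such that
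$$\|x_w\|\ll r_w\ \text{ for all }w,\qquad \Disc(K)\asymp\lambda^N,\qquad t(K)\ll\tau(x).$$
\end{lemma}
\begin{proof}
Multiply $\Omega$ by a central element of $\bG(k)$ that acts on $V$ as a sufficiently divisible integer. Then $h_\p V(O_\p)\subset V(O_\p)$ for all $h\in\Omega$ and all $\p$. By compactness there is a finite set $S\supset\{2,3,5\}$ of rational primes such that $h_\p\in\bG(O_\p)$ for all $h\in\Omega$ and all $\p$ not above $S$.

Take $x_0\in V(k)$ with $\cR(x_0)\simeq K$. At each place $\nu$ choose a point $y_\nu\in\bG(k_\nu)x_0$ as follows. At infinite places, take it from a fixed finite set of orbit representatives. At a finite place $\p$, take $y_\p\in V(O_\p)$ with $\cR(y_\p)\simeq O_K\otimes O_\p$, using Theorem \ref{param}. For almost all $\p$ the point $x_0$ is integral with unit discriminant, and there we take $y_\p=x_0$. Then $x_0=gy$ for some $g\in\bG(\mathbb A)$. Write $g=\gamma zsh$ as in Theorem \ref{siegel}, and put
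$$x=\gamma^{-1}x_0=shy.$$

At the finite places this shows that $x$ is integral and that $|F(x)|\asymp\Disc(K)$. At the infinite places it shows that $\|x_w\|\ll r_w$ and that $|F(x)|\asymp\chi(s)^d=\lambda^N$.

Finally, let $p\mid t(K)$ with $p\notin S$, and choose $\p\mid p$ with $\p^2\mid\disc(K/k)$. As $p>n$, the prime $\p$ is tame in $K$, so its exponent in $\disc(K/k)$ is $\sum(e_i-1)f_i$. This is also the dimension of the nilradical of $O_K/\p O_K$, which lies in the kernel of the trace form. So the Gram matrix of $\cR(y_\p)$ has corank at least $2$ modulo $\p$. Its entries are integer polynomials in $y_\p$. Hence the same is true at every $y'\equiv y_\p\pmod\p$, and $\p^2\mid\Delta(y')$. Since $x=h_\p y_\p$ with $h_\p\in\bG(O_\p)$, the ideal $\p^2$ divides the value of $\Delta$ at every point of $x+pV(O_k)$. Taking norms gives $p\mid\tau(x)$.
\end{proof}

Fix one such pair $(s,x)$ for each $K$, and let $\cK(s)$ be the set of fields assigned to $s$.

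\subsection{Fields in a skew box}
We show that skew boxes contain few fields. The first step is to bound the effect of the sides of length less than $1$.

\begin{lemma}\label{short}
If $\cK(s)$ is nonempty, then $\prod_w\max(1,r_w^{-1})\ll\delta\sigma^{-1/2}$.
\end{lemma}
\begin{proof}
Let $x$ represent a field in $\cK(s)$. A nonzero algebraic integer $\xi$ has $\|\xi\|\ge1$, so $x_w\ne0$ implies $r_w\gg1$.

\textbf{Case 1: $n=3$.} The sides are $a_1\beta_1^i$ for $0\le i\le3$. The cubic form is irreducible, so its extreme coefficients are nonzero and $a_1\gg1$. The product is then $O(1)$, while $\delta=\sigma\ge1$.

For $n=4,5$, write $w=lij$ for the $(i,j)$ coefficient of the $l$-th form, with $i\le j$ if $n=4$ and $i<j$ if $n=5$. Then $r_{lij}=a_lb_ib_j$, which is nondecreasing for the componentwise order on indices. Call $w$ \emph{essential} if no point representing an $S_n$ field has $x_v=0$ for all $v\le w$. Every index above an essential one is essential. If $w$ is essential, then $r_w\gg1$, so its factor in the product is $O(1)$, and
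\begin{equation}\label{compare}
\max(1,r_v^{-1})\ll r_w/r_v\qquad\text{for all }v\le w.
\end{equation}

\textbf{Case 2: $n=4$.} The index $211$ is essential, since otherwise both conics would pass through the rational point $(1:0:0)$. So are $113$ and $122$. Otherwise the first conic would be singular, and would divide the four points into two pairs in a Galois invariant way, which is impossible for $S_4$. The only indices not above one of these three are $111$ and $112$. In \eqref{compare}, compare $111$ with $113$, and $112$ with both $113$ and $122$. The product is
$$\ll\beta_1\beta_2\min(\beta_2,\beta_1)\le(\beta_1\beta_2)^{3/2}.$$
This suffices, as $\delta=\alpha_1\beta_1^2\beta_2^2$.

\textbf{Case 3: $n=5$.} We first show that the seven indices with $l+i+j=8$ are essential. Over $\Q$ this is \cite[Lemma 10]{Bha10}. The five points of $\mathbb P^3$ at which $M$ has rank at most $2$ are conjugate over $k$ and span $\mathbb P^3$. So none of them lies on a plane defined over $k$. In each case, the vanishing of $x_v$ for all $v\le w$ contradicts this.
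\begin{itemize}
\item $w=125$ or $134$. The matrix $M$ has rank at most $2$ at $(1:0:0:0)$.
\item $w=215$. On the line $z_3=z_4=0$ the first row of $M$ vanishes. So four of the Pfaffians vanish on this line, and the fifth has a zero on it over $\bar k$.
\item $w=224$. At a zero of $M_{34}$ on the same line, the upper left $4\times4$ block of $M$ vanishes, so $M$ has rank at most $2$.
\item $w=314$, $323$ or $413$. The nonzero Pfaffian $M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}$ is divisible by $z_4$ in the first two cases, and equals $M_{14}M_{23}$ in the third. It is thus a product of two linear forms over $k$.
\end{itemize}
Every index with $l+i+j>8$ lies above one of these seven. There remain the thirteen indices with $l+i+j<8$. For twelve of them we apply \eqref{compare} as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$v$ & 113 & 114 & 115 & 123 & 124 & 212\\
$w$ & 314 & 125 & 125 & 134 & 125 & 314\\
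$r_w/r_v$ & $\alpha_1\alpha_2\beta_3$ & $\beta_1\beta_4$ & $\beta_1$ & $\beta_2\beta_3$ & $\beta_4$ & $\alpha_2\beta_2\beta_3$\\
\hline
$v$ & 213 & 214 & 223 & 312 & 313 & 412\\
$w$ & 224 & 215 & 224 & 413 & 413 & 413\\
$r_w/r_v$ & $\beta_1\beta_3$ & $\beta_4$ & $\beta_3$ & $\alpha_3\beta_2$ & $\alpha_3$ & $\beta_2$\\
\hline
\end{tabular}
\end{center}
We compare the last index, $112$, with both $314$ and $323$. This gives the factor $\alpha_1\alpha_2\beta_2\min(\beta_3,\beta_1)\le\alpha_1\alpha_2\beta_2(\beta_1\beta_3)^{1/2}$. Altogether,
$$\prod_w\max(1,r_w^{-1})\ll\alpha_1^2\alpha_2^3\alpha_3^2\,\beta_1^{7/2}\beta_2^5\beta_3^{11/2}\beta_4^3,
\qquad\text{while}\qquad
\delta=\alpha_1^3\alpha_2^4\alpha_3^3\,\beta_1^4\beta_2^6\beta_3^6\beta_4^4.$$
Each exponent in the bound is smaller than the corresponding exponent in $\delta$ by at least $1/2$.
\end{proof}

\begin{lemma}\label{box}
For every $s\in T$ we have $\sharp\,\cK(s)\ll\lambda^N\sigma^{-1/2}$.
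\end{lemma}
\begin{proof}
We may assume that $\cK(s)$ is nonempty. The number of $\xi\in O_k$ with $\|\xi\|\le r$ is $\asymp\max(1,r)^d$. Let $U\subset\bG(O_k)$ be the set of pairs of lower triangular unipotent matrices whose $(j,i)$ entries $\xi$ satisfy $\|\xi\|\le a_j/a_i$ in the first matrix and $\|\xi\|\le b_j/b_i$ in the second. Then $\sharp\,U\gg\delta^d$, and for $u\in U$ the element $s^{-1}us$ is bounded at every infinite place.

Let $x$ represent a field in $\cK(s)$. The points $ux=s(s^{-1}us)(s^{-1}x)$ with $u\in U$ are integral and satisfy $\|(ux)_w\|\ll r_w$. They are also distinct. Indeed, the orbit of $x$ over $\bar k$ is open and $\dim\bG/\bZ=\dim V$, so the stabilizer of $x$ in $\bG/\bZ$ is finite and contains no nontrivial unipotent element. Different fields give different $\bG(k)$-orbits. Counting all the integral points in the box, and using \eqref{sides} and Lemma \ref{short}, we get
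$$\delta^d\cdot\sharp\,\cK(s)\ll\prod_w\max(1,r_w)^d=\lambda^N\prod_w\max(1,r_w^{-1})^d\ll\lambda^N\delta^d\sigma^{-d/2}.$$
The lemma follows, since $\sigma\ge1$.
\end{proof}

\subsection{Uniformity on average for $S_n$ extensions}
\begin{proof}[\textbf{Proof of Theorem \ref{moment}}]
Suppose that $\cK(s)$ is nonempty, so that $\lambda\gg1$. By Lemma \ref{rep} and \eqref{sides}, its fields are represented by distinct points of $\Z^N$ with coordinates $O(\sigma^3\lambda)$, and $t(K)\ll\tau(x)$. Lemma \ref{sieve} gives
$$\sum_{K\in\cK(s)}t(K)^{1/N}\ll\lambda^N\sigma^{3N}.$$
Put $\kappa=1/(12N+2)$ and $\eta=\kappa/N$. By H\"older's inequality and Lemma \ref{box},
$$\sum_{K\in\cK(s)}t(K)^{\eta}\ll\big(\lambda^N\sigma^{-1/2}\big)^{1-\kappa}\big(\lambda^N\sigma^{3N}\big)^{\kappa}=\lambda^N\sigma^{-1/4}.$$
It remains to sum over the $s\in T$ with $\lambda^N\ll X$. When the $\alpha_l$ and $\beta_i$ are fixed, only $a_1$ varies, and $\lambda$ runs through a geometric progression of ratio $2$. So the sum of $\lambda^N$ is $O(X)$. The $\alpha_l$ and $\beta_i$ each run through $1,2,4,\dots$, so the sum of $\sigma^{-1/4}$ converges.
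\end{proof}

\subsection{A bound for abelian extensions}
\begin{lemma}\label{abelian}
The number of $L$ with $q(L)=q$ is $O(q^\epsilon)$.
\end{lemma}
\begin{proof}
By class field theory, each $L$ comes from a continuous homomorphism $\mathbb A^\times/k^\times\to A$ that is trivial on $O_\p^\times$ for $\p\nmid q$. The narrow class group of $k$ is finite, so such a homomorphism is determined up to $O(1)$ choices by its restrictions to the groups $O_\p^\times$ with $\p\mid q$. Each of these groups is topologically generated by $d+1$ elements. If $q$ has $\omega(q)$ prime factors, then there are at most $d\,\omega(q)$ such groups. So the number of $L$ is $\ll m^{d(d+1)\omega(q)}\ll q^\epsilon$.
\end{proof}

\section{Proof of the Main Theorem}
The main term comes from the following result of Bhargava, Shankar and X.~Wang.

\begin{theorem}[{\cite[Theorem 2]{BSW}}]\label{count}
Let $n\in\{3,4,5\}$. Let $\Sigma$ assign an \'etale $k_\p$-algebra $\Sigma_\p$ of degree $n$ to each $\p$ in a fixed finite set of primes. There is a constant $c_\Sigma>0$ such that, as $Y\to\infty$,
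$$\sharp\{K\mid\Disc(K)\le Y,\ K\otimes k_\p\simeq\Sigma_\p\text{ for these }\p\}\sim c_\Sigma Y.$$
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $Y=X^{1/m}$ and $N_L(Y)=\sharp\{K\mid\Disc(K)\rho(K,L)\le Y\}$. By section 2.1 and \eqref{tower},
$$N_k(S_n\times A,X)=\sum_LN_L(Y).$$

\textbf{1. Count with $L$ fixed.} Let $\Sigma$ run over the finitely many choices of \'etale algebras of degree $n$ at the primes ramified in $L$. On the fields $K$ of type $\Sigma$, the function $\rho(K,L)$ takes a constant value $\rho(\Sigma,L)$. By Theorem \ref{count},
\begin{equation}\label{cL}
c_L:=\lim_{Y\to\infty}\frac{N_L(Y)}{Y}=\sum_\Sigma\frac{c_\Sigma}{\rho(\Sigma,L)}>0.
\end{equation}

\textbf{2. Bound the sum over large $q(L)$.} Take $\eta<1/2$ as in Theorem \ref{moment}, and put $\epsilon=\eta/3$. For a field $K$ counted by $N_L(Y)$, write $q(L)=q_1q_2$ with $q_1=\gcd(q(L),t(K))$. Lemma \ref{rho} gives $\Disc(K)\le Yq_2^{-4/3}$. Applying Lemma \ref{abelian}, the divisor bound and Theorem \ref{moment} in turn, we find
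\begin{align*}
\sum_Lq(L)^{\epsilon}N_L(Y)
&\ll\sum_{q_2\ge1}\ \sum_{\Disc(K)\le Yq_2^{-4/3}}\ \sum_{q_1\mid t(K)}(q_1q_2)^{2\epsilon}\\
&\ll\sum_{q_2\ge1}q_2^{2\epsilon}\sum_{\Disc(K)\le Yq_2^{-4/3}}t(K)^{\eta}
\ \ll\ Y\sum_{q_2\ge1}q_2^{2\epsilon-4/3}\ \ll\ Y.
\end{align*}
Hence the fields $L$ with $q(L)>Q$ contribute $O(Q^{-\epsilon}Y)$ to $\sum_LN_L(Y)$, uniformly in $Q$ and $Y$.

\textbf{3. Take the limit.} There are finitely many $L$ with $q(L)\le Q$. So steps 1 and 2 give, for every $Q\ge1$,
$$\sum_{q(L)\le Q}c_L\le\liminf_{X\to\infty}\frac{N_k(S_n\times A,X)}{X^{1/m}}\le\limsup_{X\to\infty}\frac{N_k(S_n\times A,X)}{X^{1/m}}\le\sum_{q(L)\le Q}c_L+O(Q^{-\epsilon}).$$
The last inequality shows that the upper limit is finite, and then the first shows that $C=\sum_Lc_L$ converges. Letting $Q\to\infty$, we see that both limits equal $C$. Finally $C>0$, since every finite abelian group is a Galois group over $k$.
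\end{proof}

\begin{thebibliography}{99}
\bibitem{ALOWW} B. Alberts, R. J. Lemke Oliver, J. Wang and M. M. Wood, \emph{Inductive methods for counting number fields}, arXiv:2501.18574.
\bibitem{Art05} J. Arthur, \emph{An introduction to the trace formula}, Clay Math. Proc. 4 (2005), 1--263.
\bibitem{Bha04} M. Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. 159 (2004), 1329--1360.
\bibitem{Bha05} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. 162 (2005), 1031--1063.
\bibitem{Bha08} M. Bhargava, \emph{Higher composition laws IV: The parametrization of quintic rings}, Ann. of Math. 167 (2008), 53--94.
\bibitem{Bha10} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. 172 (2010), 1559--1591.
\bibitem{Bha14} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.
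\bibitem{BS13} M. Bhargava and A. Shankar, \emph{The average size of the 5-Selmer group of elliptic curves is 6, and the average rank is less than 1}, arXiv:1312.7859.
\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.
\bibitem{CDO02} H. Cohen, F. Diaz y Diaz and M. Olivier, \emph{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. 133 (2002), 65--93.
\bibitem{DW88} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. 386 (1988), 116--138.
\bibitem{DH71} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A 322 (1971), 405--420.
\bibitem{DF64} B. N. Delone and D. K. Faddeev, \emph{The theory of irrationalities of the third degree}, Amer. Math. Soc., 1964.
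\bibitem{Eke91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.
\bibitem{Klu05} J. Kl\"uners, \emph{A counterexample to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. Acad. Sci. Paris 340 (2005), 411--414.
\bibitem{Mak85} S. M\"aki, \emph{On the density of abelian number fields}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 54 (1985).
\bibitem{Mal02} G. Malle, \emph{On the distribution of Galois groups}, J. Number Theory 92 (2002), 315--329.
\bibitem{Mal04} G. Malle, \emph{On the distribution of Galois groups. II}, Experiment. Math. 13 (2004), 129--135.
\bibitem{MTTW} R. Masri, F. Thorne, W.-L. Tsai and J. Wang, \emph{Malle's conjecture for $G\times A$, with $G=S_3,S_4,S_5$}, arXiv:2004.04651.
\bibitem{MR} H. Mishra and A. Ray, \emph{On Malle's conjecture for the product of symmetric and nilpotent groups}, arXiv:2402.01189.
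\bibitem{Poo03} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.
\bibitem{Vem} S. Vemulapalli, \emph{The distribution of lattices arising from orders in low degree number fields}, arXiv:2404.18985.
\bibitem{Wan21} J. Wang, \emph{Malle's conjecture for $S_n\times A$ for $n=3,4,5$}, Compos. Math. 157 (2021), 83--121; arXiv:1705.00044.
\bibitem{Wri89} D. J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. 58 (1989), 17--50.
\bibitem{WY92} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. 110 (1992), 283--314.
\end{thebibliography}

\end{document}
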